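\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\renewcommand\l{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Minimal automorphic representations and degenerate Whittaker integrals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller and Sahi proved that an automorphic form on split $E_6$ or $E_7$ whose representation has a minimal local component is determined by its Whittaker integrals supported on at most one simple root. We give a short proof that treats all simply laced groups at once. It consists of ordinary Fourier expansions along an increasing chain of unipotent groups, together with one computation of Lie brackets. It uses no orbit classification, no induction through Levi subgroups, and no root exchange. The local vanishing statement it needs is proved directly from the definition of the wavefront set. The argument also yields an explicit expansion of the form, indexed by the positive roots.
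\end{abstract}

\section{Introduction}

A classical modular form can be recovered from its Fourier coefficients, because the group of translations of the upper half plane is abelian. On a group of higher rank the translations are replaced by a nonabelian maximal unipotent subgroup, and integrating against its characters may lose information. Piatetski-Shapiro \cite{PS} and Shalika \cite{Sh} showed that nothing is lost for cusp forms on $GL(n)$. Miller and Sahi \cite{MS} found the same phenomenon for the minimal representations of $E_6$ and $E_7$. The purpose of this paper is to give a simpler proof of their theorem.

Let $k$ be a number field with adele ring $\A$, and let $\psi$ be a nontrivial character of $k\backslash\A$. Let $G$ be a split Chevalley group over $k$ of type $A_n$, $D_n$, $E_6$, $E_7$, or $E_8$. Fix a system of positive roots, and let $N$ be the corresponding maximal unipotent subgroup. For a simple root $\a$, let $x_\a(n)$ be the coefficient of the root vector $X_\a$ in $\log n$. The degenerate Whittaker integrals of an automorphic form $F$ that concern us are the functions
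\begin{equation}\label{Wdef}
W_{\a,c}(g)\ =\ \int_{N(k)\backslash N(\A)}F(ng)\,\psi(c\,x_\a(n))^{-1}\,dn\,,\qquad c\in k\,,
\end{equation}
on $G(\A)$. For $c=0$ this is the constant term along $N$, which we also write as $W_0$.

\begin{thm}\label{main}
Let $\pi$ be an automorphic representation of $G$. Suppose that for one place $v$ of $k$, the wavefront set of $\pi_v$ is contained in the closure of the minimal nilpotent orbit. Let $\a$ be any simple root. Then each vector $F$ of $\pi$ is determined by the functions $W_{\a,c}$, $c\in k$.
\end{thm}

For $E_6$ and $E_7$ this contains \cite[Theorem~1]{MS}, where all simple roots are allowed. If $G$ has rank at least $2$, the characters in (\ref{Wdef}) are trivial on the unipotent radical of a proper standard parabolic subgroup, so the integrals vanish on cusp forms. As in \cite{MS}, this has the following consequence.

\begin{cor}
If $G$ has rank at least $2$, no local component of a cuspidal automorphic representation of $G$ is minimal.
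\end{cor}

The proof in \cite{MS} descends through the Levi subgroups $E_7\supset E_6\supset D_5\supset\cdots$. It uses tables of complex orbits, a theorem on rational orbits, and matrix computations in dimensions $56$, $27$, and $10$. Gourevitch, Gustafsson, Kleinschmidt, Persson, and Sahi \cite[Theorem~B]{GGKPS2} later expressed minimal forms through Whittaker integrals on all simply laced groups, so the range of groups in theorem~\ref{main} is not new. (They also treat covers and next-to-minimal representations, which we do not.) They work with a chain of Levi subgroups having abelian or Heisenberg radicals, and apply their reduction principle \cite{GGKPS1}. That principle rests on the deformation method of Gomez, Gourevitch, and Sahi \cite{GGS1,GGS2}, which involves root exchange and an auxiliary class of quasi-Fourier coefficients.

We borrow from \cite{GGS1} the idea of moving a grading of the Lie algebra along a line segment. The simplification comes from the choice of groups attached to the grading. If the character lives in degree $1$, the groups in \cite{GGS1,GGKPS1} extend down to degree $\frac12$, whereas ours stop at degree $1$. They then simply increase along the segment, from the root subgroup of $\a$ to $N$, and there are no roots to exchange. At each step, every character that survives is carried back to the original one by an explicit element of $G(k)$. Thus each nonconstant Fourier coefficient of $F$ along a single root subgroup is a sum of translates of some $W_{\a,c}$. This suffices, because all root subgroups are conjugate.

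Keeping track of the translates gives a formula of Piatetski-Shapiro/Shalika type. Any positive root $\b$ can be carried to a simple root by $\hgt\b-1$ simple reflections, each lowering the height by one. Let $w_\b\in G(k)$ represent one such product of reflections, and let $N_\b\subset N$ be generated by the root subgroups of the positive roots that $w_\b$ makes negative.

\begin{thm}\label{formula}
For $\pi$ as in theorem~\ref{main} and any vector $F$ of $\pi$,
\begin{equation}\label{expansion}
F(g)\ =\ W_0(g)\ +\ \sum_{\b>0}\ \sum_{c\in k^\times}\ \sum_{\gamma\in N_\b(k)}W_{w_\b\b,\,c}(w_\b\gamma g)\,.
\end{equation}
The innermost sum is an iterated sum of absolutely convergent series, in the order given in section~\ref{sec:formula}.
\end{thm}

Expansions of this kind, organized differently, appear in \cite{KP} and \cite[Theorem~B]{GGKPS2}.

Section~\ref{sec:char} defines the Fourier coefficients we use, and section~\ref{sec:vanish} shows that they vanish outside the wavefront set. Theorem~\ref{main} is proved in section~\ref{sec:proof}. Apart from basic structure theory, the only result quoted is the local character expansion by which the $p$-adic wavefront set is defined. Section~\ref{sec:formula}, which is not needed for theorem~\ref{main}, proves theorem~\ref{formula}.

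\section{Character expansions attached to gradings}\label{sec:char}

Let $\fg$ be the Lie algebra of $G$, with Chevalley root vectors $X_\b$ and coroots $H_\b=[X_\b,X_{-\b}]$. We identify $\fg$ with its dual by the invariant form for which $(X_\b,X_{-\b})=1$. Since $G$ is simply laced, roots $\b\neq\pm\a$ satisfy $\b(H_\a)=\a(H_\b)\in\{-1,0,1\}$, and $\a-\b$ is a root exactly when this number is $1$. In particular the extreme eigenvalues of $\ad H_\a$ are $\pm2$, with eigenspaces spanned by $X_{\pm\a}$.

Let $\cC\subset\fg$ be the closure of the minimal nilpotent orbit. It is a Zariski closed cone, which over an algebraically closed field consists of $0$ and the conjugates of a root vector. We shall use the standard fact that
\begin{equation}\label{extremal}
[\l,[\l,X]]\ \text{ is a multiple of }\l\qquad\text{for all }\l\in\cC,\ X\in\fg\,.
\end{equation}
It is enough to check this for $\l=X_\a$, where it holds because $(\ad X_\a)^2$ raises the eigenvalues of $\ad H_\a$ by $4$.

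Let $\ft_\Q$ be the rational span of the coroots. An element $\tau\in\ft_\Q$ grades $\fg$ by the eigenspaces $\fg_j$, $j\in\Q$, of $\ad\tau$. Let $U_\tau$ be the unipotent group with Lie algebra $\fg_{\ge1}$. Each $\l\in\fg_{-1}(k)$ pairs trivially with $\fg_j$ for $j\neq1$, so
\[
\chi_\l(u)\ =\ \psi\big((\l,\log u)\big)
\]
is a character of $U_\tau(\A)$ that is trivial on $U_\tau(k)$. Write $[U]=U(k)\backslash U(\A)$, with its invariant measure of volume $1$, and put
\begin{equation}\label{Fdef}
F_{\tau,\l}(g)\ =\ \int_{[U_\tau]}F(ug)\,\chi_\l(u)^{-1}\,du\,.
\end{equation}
Two cases matter most. For $\tau=\frac12H_\a$, the group $U_\tau$ is the root subgroup of $\a$. For the element $\tau=\rho^\vee$ defined by $\b(\rho^\vee)=\hgt\b$, we have $U_\tau=N$ and $F_{\tau,cX_{-\a}}=W_{\a,c}$.

These coefficients obey two rules. First, if $\gamma\in G(k)$ and $\Ad(\gamma)\tau\in\ft_\Q$, then conjugating the variable of integration by $\gamma$ gives
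\begin{equation}\label{conj}
F_{\tau,\l}(g)\ =\ F_{\Ad(\gamma)\tau,\,\Ad(\gamma)\l}(\gamma g)\,.
\end{equation}
Second, let $B$ be a set of roots with $\b(\tau)=1$, and let $U'\subset U_\tau$ be the subgroup obtained by omitting them. It is normal, and the quotient is a vector group with coordinates indexed by $B$. For $\l_0\in\fg_{-1}(k)$ we have
\begin{equation}\label{fourier}
\int_{[U']}F(u'g)\,\chi_{\l_0}(u')^{-1}\,du'\ =\ \sum_{\l\,\in\,\l_0+\sum_{\b\in B}kX_{-\b}}F_{\tau,\l}(g)\,.
\end{equation}
Indeed, if $\Phi(g)$ is the left side, then $u\mapsto\chi_{\l_0}(u)^{-1}\Phi(ug)$ descends from $U_\tau(\A)$ to a smooth function on $(k\backslash\A)^B$. The right side is its absolutely convergent Fourier series, evaluated at the identity.

\section{Vanishing of coefficients outside the minimal orbit}\label{sec:vanish}

We first spell out the hypothesis of theorem~\ref{main}. If $v$ is archimedean, let $I$ be the annihilator of $\pi_v$ in the enveloping algebra of $\fg(k_v)\otimes_\R\C$. As in \cite[\S3]{MS}, the complexified wavefront set is the associated variety of $I$, that is, the common zero set of the symbols of its elements. We assume that it lies in $\cC(\C)$ if $v$ is real, and in $\cC(\C)\times\cC(\C)$ if $v$ is complex.

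If $v$ is finite, Harish-Chandra's local character expansion \cite[Theorem~16.2]{HC} provides constants $c_\cO$, indexed by the nilpotent orbits in $\fg(k_v)$, such that
\begin{equation}\label{LCE}
\tr\int f(X)\,\pi_v(e^X)\,dX\ =\ \sum_\cO c_\cO\int_\cO\widehat f
\end{equation}
for all $f\in C_c^\infty(\fg(k_v))$ supported in a fixed small neighborhood of $0$. Here $\widehat f(Z)=\int f(X)\psi_v((Z,X))\,dX$. The wavefront set is the closure of the union of the orbits with $c_\cO\neq0$, and we assume that these orbits lie in $\cC$.

The next lemma is a variant of the vanishing theorems of Matumoto \cite{Ma} and M\oe glin--Waldspurger \cite{MW} quoted in \cite{MS}. Their methods (the $p$-adic one goes back to Rodier \cite{Ro}) are brief in the case we need, and we give them in full. There is no restriction on the residual characteristic.

\begin{lem}\label{lem:vanish}
Let $\pi$ be as in theorem~\ref{main}, $\tau\in\ft_\Q$, and $\l\in\fg_{-1}(k)$. If $\l\notin\cC$, then $F_{\tau,\l}=0$ for all vectors $F$ of $\pi$.
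\end{lem}

\begin{proof}
Let $R$ denote right translation, let $V$ be the span of the $G(\A)$-translates of the vectors of $\pi$, and put $\ell(F)=F_{\tau,\l}(1)$. We must show that $\ell$ vanishes on $V$. It satisfies
\begin{equation}\label{equiv}
\ell(R(u)F)\ =\ \chi_\l(u)\,\ell(F)\,,\qquad u\in U_\tau(k_v)\,.
\end{equation}

\emph{Archimedean $v$.} The two-sided ideal $I$ is stable under the adjoint action, so it annihilates $V$. Extend the differential of $X\mapsto\psi_v((\l,X))$ to a complex linear form $\mu$ on $\fg(k_v)\otimes_\R\C$. It vanishes in all degrees other than $1$, and (\ref{equiv}) gives $\ell(R(X)F)=\mu(X)\ell(F)$ for $X$ of degree $\ge1$. The components of $\mu$ are nonzero multiples of the images of $\l$ under the continuous embeddings $k_v\to\C$. Hence $\mu$ is not in the associated variety, and there is $D\in I$, of some order $n$, whose symbol $p$ has $p(\mu)\neq0$. Replace $D$ by its component of degree $n$ under $\ad\tau$. This still lies in $I$, and $p(\mu)$ is unchanged.

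Expand $D$ in Poincar\'e--Birkhoff--Witt monomials in a homogeneous basis, with factors of larger degree to the left. Each monomial has at most $n$ factors, whose degrees add up to $n$. So either its leftmost factor has degree $>1$, or it consists of exactly $n$ factors of degree $1$. A monomial of the first kind contributes neither to $\ell(R(D)F)$ nor to $p(\mu)$. One of the second kind multiplies $\ell(F)$ by its value at $\mu$. Thus $0=\ell(R(D)F)=p(\mu)\ell(F)$.

\emph{Finite $v$.} As a $G(k_v)$-module, $V$ is a sum of copies of $\pi_v$. Let $\varpi$ be a uniformizer, $\Lambda\subset\fg(k_v)$ the lattice spanned by the Chevalley basis, and $\Lambda^\perp$ its dual lattice for $\psi_v((\cdot,\cdot))$. Since $\cC$ is closed, we may fix an integer $a$ such that $\l+\varpi^a\Lambda^\perp$ does not meet $\cC$. Fix also an integer $h>0$ with $h\tau$ in the coroot lattice. The value of this cocharacter at $\varpi^{-1}$ is an element $z\in G(k_v)$ which acts on $\fg_j$ by $\varpi^{-hj}$.

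Fix $F\in V$, let $m$ be a large integer, and put $n=hm-a$. By the Campbell--Hausdorff formula, $K=\exp(\varpi^n\Lambda)$ is a compact open subgroup with Haar measure $dX$, and
\[
\log(e^Xe^Y)\ \equiv\ X+Y\pmod{\varpi^{2n-b}\Lambda}\qquad\text{for }X,Y\in\varpi^n\Lambda\,,
\]
where $b$ does not depend on $m$. Since $2n-b-hm\to\infty$, the formula $\eta(e^X)=\psi_v(\varpi^{-hm}(\l,X))$ defines a character of $K$. Apply (\ref{LCE}) to the function equal to $\eta(e^X)^{-1}$ on $\varpi^n\Lambda$ and zero elsewhere. Its Fourier transform is supported on $\varpi^{-hm}(\l+\varpi^a\Lambda^\perp)$, which misses the cone $\cC$. So the projection
\[
E\ =\ \frac1{\operatorname{vol}K}\int_K\eta(x)^{-1}R(x)\,dx\,,
\]
which has finite rank on $\pi_v$, has trace zero there. Hence $E=0$ on $V$.

By the inverse function theorem, for large $m$ every $x\in K$ can be written as $e^Xe^Y$ with $X\in\varpi^n\Lambda\cap\fg_{\ge1}$ and $Y\in\varpi^n\Lambda\cap\fg_{<1}$. The degree $j$ component of $\Ad(z^m)Y$ lies in $\varpi^{hm(1-j)-a}\Lambda$, and $j<1$. So $z^me^Yz^{-m}$ fixes $F$ once $m$ is large, uniformly in $x$. The element $z^me^Xz^{-m}$ lies in $U_\tau(k_v)$, and $\chi_\l$ takes the value $\eta(e^X)=\eta(x)$ on it. By (\ref{equiv}), $\ell(R(z^mxz^{-m})F)=\eta(x)\ell(F)$ for all $x\in K$. Averaging against $\eta^{-1}$ gives $\ell(F)=\ell(R(z^m)ER(z^{-m})F)=0$.
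\end{proof}

\section{Nested unipotent subgroups and minimal representations}\label{sec:proof}

The following computation takes the place of orbit theory. It is a graded form of a familiar normalization for elements satisfying (\ref{extremal}), which are called \emph{extremal}; see \cite{CSUW,DM} for their general theory.

\begin{lem}\label{lem:conj}
Let $\a$ be a root and let $\tau\in\ft_\Q$ satisfy $\a(\tau)=1$. Suppose that
\[
\l\ =\ X_{-\a}+\sum_{\b\neq\a,\ \b(\tau)=1}c_\b X_{-\b}\,,\qquad c_\b\in k\,,
\]
lies in $\cC$. Then $Y_\l=[X_\a,\l]-H_\a$ is a nilpotent element of $\fg(k)$ commuting with $\tau$, and $\Ad(e^{Y_\l})\l=X_{-\a}$.
\end{lem}

\begin{proof}
The element $Y=Y_\l$ is a combination of root vectors $X_{\a-\b}$ with $\b(\tau)=1$ and $\b(H_\a)=1$. Hence $[\tau,Y]=0$ and $[H_\a,Y]=Y$. The second relation shows that $Y$ is nilpotent and that $\Ad(e^Y)(H_\a+Y)=H_\a$. By (\ref{extremal}),
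\[
[H_\a+Y,\l]\ =\ [[X_\a,\l],\l]
\]
is a multiple of $\l$. Therefore $\Ad(e^Y)\l$ is an eigenvector of $\ad H_\a$. Since $\ad Y$ raises the eigenvalues of $\ad H_\a$, the component of $\Ad(e^Y)\l$ in the lowest eigenspace is that of $\l$, namely $X_{-\a}$. An eigenvector with this component equals $X_{-\a}$.
\end{proof}

\begin{lem}\label{lem:chain}
Let $\pi$ be as in theorem~\ref{main} and let $F$ be a vector of $\pi$. Let $\a$ be a simple root, and let $\tau\in\ft_\Q$ satisfy $\a(\tau)=1$ and $U_\tau\subset N$. Then for $c\in k^\times$, the coefficient $F_{\tau,cX_{-\a}}$ is an iterated sum of left $G(k)$-translates of $W_{\a,c}$.
\end{lem}

\begin{proof}
Follow the value of each root along the segment $(1-t)\tau+t\rho^\vee$, $0\le t\le1$. The root $\a$ has the value $1$ throughout. Negative roots are $<1$ at both ends, and roots of $U_\tau$ are $\ge1$ at both ends, so these inequalities hold throughout. Every other positive root starts below $1$ and ends at its height. It therefore increases, and equals $1$ at a single rational time in $(0,1]$.

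List these times, together with $0$ and $1$, as $0=t_0<t_1<\dots<t_r=1$. Let $\tau_i$ be the point of the segment at time $t_i$, and let $B_i$ be the set of roots that first reach $1$ at that time, for $1\le i\le r$. Then
\[
U_\tau\ =\ U_{\tau_0}\ \subset\ U_{\tau_1}\ \subset\ \cdots\ \subset\ U_{\tau_r}\ =\ N\,,
\]
and $U_{\tau_{i-1}}$ is obtained from $U_{\tau_i}$ by omitting $B_i$. Note that $\a\notin B_i$. Put
\[
S_i\ =\ \cC\ \cap\ \Big(X_{-\a}+\sum_{\b\in B_i}kX_{-\b}\Big)\,.
\]
We have
\begin{equation}\label{step}
F_{\tau_{i-1},\,cX_{-\a}}(g)\ =\ \sum_{\l\in S_i}F_{\tau_i,\,c\l}(g)\ =\ \sum_{\l\in S_i}F_{\tau_i,\,cX_{-\a}}(e^{Y_\l}g)\,.
\end{equation}
The first equality is (\ref{fourier}), with the terms outside $\cC$ discarded by lemma~\ref{lem:vanish}. The second follows from lemma~\ref{lem:conj} and (\ref{conj}). Apply (\ref{step}) for $i=1,\dots,r$, and recall that $F_{\tau_r,cX_{-\a}}=W_{\a,c}$.
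\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
By linearity we may assume that $W_{\a,c}=0$ for all $c\in k$, and must show that $F=0$. Take $\tau=\frac12H_\a$, so that $U_\tau$ is the root subgroup of $\a$. By lemma~\ref{lem:chain}, all nonconstant Fourier coefficients of $F$ along this one-dimensional group vanish. Hence $F$ is left invariant under $U_\tau(\A)$. It is also left invariant under $G(k)$, and all roots are conjugate under the Weyl group. So $F$ is left invariant under the adelic points of every root subgroup, and therefore under $N(\A)$. It follows that $F=W_0=0$.
\end{proof}

\section{An expansion indexed by the positive roots}\label{sec:formula}

We first identify the translates in lemma~\ref{lem:chain}. For $\tau=\frac12H_\a$, the result is comparable to the Heisenberg term in \cite[Theorem~B]{GGKPS2}.

\begin{lem}\label{lem:exact}
In the situation of lemma~\ref{lem:chain}, let $\fy$ be the $k$-span of the root vectors $X_\delta$ with $\delta<0$, $\delta(\tau)>0$, and $\delta(H_\a)=1$. Then, as an iterated sum,
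\[
F_{\tau,cX_{-\a}}(g)\ =\ \sum_{Y\in\fy}W_{\a,c}(e^Yg)\,.
\]
\end{lem}

\begin{proof}
Let $\fy_i$ be the $k$-span of the $X_{\a-\b}$ with $\b\in B_i$ and $\b(H_\a)=1$. The sets $B_i$ partition the positive roots with $\b(\tau)<1$, and $\a$ is simple, so $\fy=\fy_1\oplus\dots\oplus\fy_r$. This space is abelian, since a bracket of two of its elements is both a multiple of $X_\a$ and a sum of negative root vectors.

We claim that $\l\mapsto Y_\l$ is a bijection from $S_i$ to $\fy_i$. It is injective, because $\l=\Ad(e^{-Y_\l})X_{-\a}$. Conversely, given $Y\in\fy_i$, put $\l=\Ad(e^{-Y})X_{-\a}\in\cC$. The element $Y$ has degree $0$ for $\tau_i$, and its components have positive degree for $\tau$. So $\l-X_{-\a}$ is a combination of vectors $X_{-\b}$ with $\b(\tau_i)=1$ and $\b(\tau)<1$, which means that $\l\in S_i$. Since $Y$ commutes with $X_\a$, we get $[X_\a,\l]=\Ad(e^{-Y})H_\a=H_\a+Y$, that is, $Y_\l=Y$. This proves the claim, and (\ref{step}) now gives
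\[
F_{\tau,cX_{-\a}}(g)\ =\ \sum_{Y_1\in\fy_1}\cdots\sum_{Y_r\in\fy_r}W_{\a,c}(e^{Y_1+\dots+Y_r}g)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{formula}]
Choose $d\in\ft_\Q$ near $\rho^\vee$ on which the positive roots take distinct positive values, with roots of greater height taking greater values. For $\b>0$ put $\sigma_\b=d/\b(d)$. As $\b(d)$ decreases, the groups $U_{\sigma_\b}$ grow to $N$ one root at a time. Apply (\ref{fourier}) to each in turn, with $B=\{\b\}$ and $\l_0=0$, always expanding the constant term left by the previous step. This gives
\begin{equation}\label{byroots}
F(g)\ =\ W_0(g)+\sum_{\b>0}\ \sum_{c\in k^\times}F_{\sigma_\b,\,cX_{-\b}}(g)\,.
\end{equation}

Fix $\b$, and write $w=w_\b$, $\a=w\b$, and $\tau=\Ad(w)\sigma_\b$. Every root of $U_{\sigma_\b}$ has height at least $\hgt\b$, and a simple reflection lowers the height of a nonsimple positive root by at most one. These roots therefore stay positive under the $\hgt\b-1$ reflections making up $w$. Hence $U_\tau\subset N$, and (\ref{conj}) and lemma~\ref{lem:exact} give
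\begin{equation}\label{oneroot}
\sum_{c\in k^\times}F_{\sigma_\b,\,cX_{-\b}}(g)\ =\ \sum_{c\in k^\times}F_{\tau,\,cX_{-\a}}(wg)\ =\ \sum_{c\in k^\times}\sum_{Y\in\fy}W_{\a,c}(e^Ywg)\,.
\end{equation}
The roots of $\Ad(w^{-1})\fy$ are the $\theta>0$ with $w\theta<0$ and $\theta(H_\b)=1$. The last condition follows from the other two. Indeed, apply the reflections in $w$ one at a time to both $\theta$ and $\b$. When the image of $\theta$ first changes sign, it is the simple root being reflected. That reflection lowers the height of the image of $\b$ by one, so the two images pair to $1$. Thus $w^{-1}\exp(\fy)\,w=N_\b(k)$, and substituting (\ref{oneroot}) into (\ref{byroots}) proves (\ref{expansion}).
\end{proof}

\subsection{Example: the minimal expansion on $SL(3)$}

The positive roots are $\a_1$, $\a_2$, and $\a_1+\a_2$. For the last we take $w_\b$ to be the simple reflection $s_1$, so that $N_\b$ is the root subgroup of $\a_1$. Then (\ref{expansion}) reads
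\[
F(g)\ =\ W_0(g)+\sum_{c\in k^\times}\Big(W_{\a_1,c}(g)+W_{\a_2,c}(g)+\sum_{x\in k}W_{\a_2,c}(s_1e^{xX_{\a_1}}g)\Big)\,.
\]
The last two terms are the two Bruhat cells of the sum over $\mathbb{P}^1(k)$ familiar from the expansion of Piatetski-Shapiro and Shalika.

\begin{thebibliography}{99}

\bibitem{CSUW} A.~M. Cohen, A. Steinbach, R. Ushirobira, and D. Wales, \emph{Lie algebras generated by extremal elements}, J. Algebra \textbf{236} (2001), 122--154.

\bibitem{DM} T. De Medts and J. Meulewaeter, \emph{$5\times5$-graded Lie algebras, cubic norm structures and quadrangular algebras}, arXiv:2407.10672.

\bibitem{GGS1} R. Gomez, D. Gourevitch, and S. Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. \textbf{153} (2017), 223--256; arXiv:1502.06483.

\bibitem{GGS2} R. Gomez, D. Gourevitch, and S. Sahi, \emph{Whittaker supports for representations of reductive groups}, Ann. Inst. Fourier \textbf{71} (2021), 239--286; arXiv:1610.00284.

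\bibitem{GGKPS1} D. Gourevitch, H.~P.~A. Gustafsson, A. Kleinschmidt, D. Persson, and S. Sahi, \emph{A reduction principle for Fourier coefficients of automorphic forms}, Math. Z. \textbf{300} (2022), 2679--2717; arXiv:1811.05966.

\bibitem{GGKPS2} D. Gourevitch, H.~P.~A. Gustafsson, A. Kleinschmidt, D. Persson, and S. Sahi, \emph{Fourier coefficients of minimal and next-to-minimal automorphic representations of simply-laced groups}, Canad. J. Math. \textbf{74} (2022), 122--169; arXiv:1908.08296.

\bibitem{HC} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, with a preface and notes by S. DeBacker and P.~J. Sally, Jr., University Lecture Series \textbf{16}, Amer. Math. Soc., 1999.

\bibitem{KP} D. Kazhdan and A. Polishchuk, \emph{Minimal representations: spherical vectors and automorphic functionals}, in Algebraic groups and arithmetic, Tata Inst. Fund. Res., 2004, 127--198; arXiv:math/0209315.

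\bibitem{Ma} H. Matumoto, \emph{Whittaker vectors and associated varieties}, Invent. Math. \textbf{89} (1987), 219--224.

\bibitem{MS} S.~D. Miller and S. Sahi, \emph{Fourier coefficients of automorphic forms, character variety orbits, and small representations}, J. Number Theory \textbf{132} (2012), 3070--3108; arXiv:1202.0210.

\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987), 427--452.

\bibitem{PS} I.~I. Piatetski-Shapiro, \emph{Multiplicity one theorems}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 209--212.

\bibitem{Ro} F. Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, in Non-commutative harmonic analysis, Lecture Notes in Math. \textbf{466}, Springer, 1975, 151--171.

\bibitem{Sh} J.~A. Shalika, \emph{The multiplicity one theorem for $GL_n$}, Ann. of Math. (2) \textbf{100} (1974), 171--193.

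\end{thebibliography}

\end{document}
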